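\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{{\cal M}}
\newcommand{\G}{{\cal G}}
\newcommand{\C}{{\cal C}}
\newcommand{\Pl}{{\cal P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ab}{{\mathfrak a}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\title{When Is S-Duality a Canonical Transformation?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the four dimensional gauge theories in which S-duality is a canonical transformation of the classical phase space. For a compact connected gauge group $G$ and a closed space $\Sigma$, this happens on an open set of couplings if and only if $G$ is abelian and $b_1(\Sigma)=0$. The negative part excludes every bijection that preserves the energy and the time evolution, with no assumption of locality or continuity. For simple groups the Hamiltonian system determines the Lie algebra, so that the dual pair $B_n$, $C_n$, $n\geq3$, is not canonically related at any couplings. For simple, simply connected groups, $G$ and the coupling $g$ form a complete set of invariants. On the three-sphere we compute the obstruction exactly, and we exclude rotation covariant dualities of finite order at the self-dual coupling as well. The obstructions extend to $N=4$ Yang-Mills theory on spaces of non-negative scalar curvature.
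\end{abstract}

\section{Introduction}

S-duality relates a gauge theory with coupling $\tau=\theta/2\pi+4\pi i/g^2$ to a theory with the dual group and coupling $-1/\tau$. It goes back to Montonen and Olive \cite{mo}, and for abelian groups it can be derived from the path integral \cite{witten}. Lozano \cite{lozano} showed that the abelian duality is generated by a canonical transformation, the exchange of electric and magnetic fields. Recent work gives precise global versions of the abelian duality, as an equivalence of classical theories with discretized charges \cite{egsw} and in the lattice Hamiltonian formalism \cite{akt}.

For non-abelian groups it was found in \cite{lozano} that this exchange does not lead to a second Yang-Mills theory, and the later review \cite{lozano2} notes that it does not preserve the Poisson brackets. This eliminates one candidate. The no-go theorem of Deser and Teitelboim \cite{dt} and its extensions \cite{bh} exclude infinitesimal duality rotations under assumptions on their form. Monteiro \cite{monteiro} used the helicity violation of tree amplitudes to exclude any symmetry that acts as the free duality on asymptotic states, leaving strong-weak duality aside. In the other direction there are proposals that use loop variables \cite{cft}, a non-local canonical transformation \cite{ms}, or a modified theory \cite{chs}. To our knowledge it has not been decided whether \emph{some} canonical transformation, however complicated, inverts the Yang-Mills coupling.

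We answer this question on every closed three-manifold by computing invariants of the Hamiltonian system. The main one is the lowest positive energy of a static state. It is introduced in section 2, where we see that the transformation of \cite{lozano} is globally defined when $b_1(\Sigma)=0$ and has no substitute otherwise.

Section 3 contains the main results. For a non-abelian group the invariant is always finite and non-zero. Since it scales as $1/g^2$, it confines S-duality to at most one semicircle in the $\tau$ plane. We then recover the Lie algebra from the topology of the phase space, which gives a complete classification for simple, simply connected groups. Finally we treat the self-dual coupling on the three-sphere.

The supersymmetric case, proposed as a problem in \cite{lozano}, is considered in section 4. All our statements concern classical theories.

\section{The abelian case}

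In this section we define the transformations to be considered, construct an invariant for them, and evaluate it for abelian groups. The first two steps are the same for all groups.

Let $\Sigma$ be a closed, connected, oriented Riemannian three-manifold. Let $G$ be a non-trivial compact connected group, with a fixed invariant inner product $\langle\,,\rangle$ on its Lie algebra $\g$. We write $(\,,)$ and $\|\cdot\|$ for the $L^2$ product and norm on $\Sigma$. In the temporal gauge the Lagrangian on $\R\times\Sigma$ is
\begin{equation}
L=\frac{1}{2g^2}\left(\|E\|^2-\|B\|^2\right)+\frac{\theta}{8\pi^2}(E,B),
\qquad E=\dot A,\quad B=*F_A .
\end{equation}
The momentum is $\Pi=E/g^2+\theta B/8\pi^2$. Since $B$ is the gradient of the Chern-Simons functional, it does not contribute to the symplectic form. In the variables $(A,E)$ the symplectic form, the Hamiltonian and the Gauss constraint are
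\begin{equation}\label{ham}
\Omega=\frac{1}{g^2}\int_\Sigma\langle\delta E_i\wedge\delta A_i\rangle,\qquad
H=\frac{1}{2g^2}\left(\|E\|^2+\|B\|^2\right),\qquad d_A^*E=0 .
\end{equation}
They do not involve $\theta$. The equations of motion are $\dot A=E$, $\dot E=-d_A^*F_A$.

A \emph{state} is a gauge class of smooth solutions $(A,E)$ of the constraint. The phase space $\M$ is the space of states, with the quotient of the $C^\infty$ topology. It has one connected component for each $G$-bundle, and the bundles are labelled by $H^2(\Sigma;\pi_1G)$. In general $\M$ is singular \cite{amm,dr}. Its \emph{strata} are the connected components of the sets of states with conjugate stabilizers. Its \emph{regular part} $\M^*$ consists of the states whose stabilizer is the centre $Z_G$.

Consider a second theory on $\Sigma$, with data $\tilde G,\tilde\tau$. An \emph{equivalence} is a bijection $\Phi:\M\to\tilde\M$ such that
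\begin{equation}\label{equiv}
\tilde H\circ\Phi=H,\qquad \Phi\circ\varphi_t=\tilde\varphi_t\circ\Phi ,
\end{equation}
where $\varphi_t$ is the time evolution. A \emph{canonical transformation} is an equivalence which is a homeomorphism, maps $\M^*$ onto $\tilde\M^*$, and maps each stratum symplectically onto a stratum. Neither notion requires locality.

An equivalence preserves the static states, i.e.\ the fixed points of $\varphi_t$. We claim that these are exactly the states with
\begin{equation}\label{static}
E=0,\qquad d_A^*F_A=0 .
\end{equation}
We have to exclude motion along a gauge orbit. Suppose that $A(t)=u_t\cdot A$, with no assumption on how $u_t$ depends on $t$. In a faithful unitary representation,
\begin{equation}
a_t\equiv A(t)-A=-(d_Au_t)u_t^{-1}=tE+O(t^2).
\end{equation}
For this argument use the trace product of matrices. Split $u_t=u_t'+u_t''$, with $d_Au_t'=0$ and $u_t''$ orthogonal to $\ker d_A$. The Poincar\'e inequality gives $\|u_t''\|\leq C\|a_t\|=O(t)$. The constraint gives $d_A^*(Eu_t')=0$. Hence
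\begin{equation}\label{orth}
(a_t,E)=(a_tu_t,Eu_t)=-(d_Au_t,Eu_t')+(a_tu_t,Eu_t'')=O(t^2).
\end{equation}
The left hand side is $t\|E\|^2+O(t^2)$, so $E=0$. This holds at all times, and (\ref{static}) follows. The converse is clear.

Every equivalence therefore preserves the number
\begin{equation}\label{gap}
\inf\{H(x):x\ \mbox{static},\ H(x)>0\}=\frac{\delta}{g^2},
\end{equation}
where $\delta=\delta(\Sigma,G)$ is the infimum of $\frac12\|F_A\|^2$ over the non-flat Yang-Mills connections on $\Sigma$. We put $\delta=\infty$ if there are none. Whenever $0<\delta<\infty$ we obtain two conclusions, valid for any $\tilde G$.

\medskip\noindent
{\bf (a)} \emph{Let $\tilde\tau=(a\tau+b)/(c\tau+d)$, with real coefficients,\footnote{This includes the map $\tau\to-1/n\tau$, $n=2,3$, used for non-simply laced groups.} $ad-bc=1$ and $c\neq0$. An equivalence can exist only for $\tau$ on the semicircle}
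\begin{equation}\label{circle}
|c\tau+d|^2=\tilde\delta/\delta .
\end{equation}
Indeed, (\ref{gap}) requires $\delta\,{\rm Im}\,\tau=\tilde\delta\,{\rm Im}\,\tilde\tau$, and ${\rm Im}\,\tilde\tau={\rm Im}\,\tau/|c\tau+d|^2$.

\medskip\noindent
{\bf (b)} \emph{For no $\tau,\tilde\tau$ does an equivalence send all the purely magnetic states to purely electric ones.} Indeed, a static state of positive energy is purely magnetic. Its image is static and has positive energy, so it has $\tilde E=0$ and $\tilde B\neq0$.

\medskip
Now let $G$ be a torus and $\tilde G$ the dual torus, and identify their Lie algebras by an isometry. Suppose first that $b_1(\Sigma)=0$. The two theories then have the same finite number of bundles, which we pair in any way. On each bundle a state is specified by $W=E+iB$, an arbitrary complex coexact one-form. On these forms $*d$ is symmetric and invertible, and
\begin{equation}
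H=\frac{\|W\|^2}{2g^2},\qquad
\Omega(W,W')=\frac{1}{g^2}\,{\rm Im}\,(\bar W,(*d)^{-1}W'),\qquad
\dot W=i*dW .
\end{equation}
For any angle $\alpha$, all three are preserved by
\begin{equation}\label{rot}
\tilde W=\frac{\tilde g}{g}\,e^{i\alpha}\,W .
\end{equation}
For $\theta=0$, $\tilde g=4\pi/g$ and $\alpha=-\pi/2$ this reads $\tilde\Pi=B/4\pi$, $\Pi=-\tilde B/4\pi$. Up to normalization it is the transformation of \cite{lozano}.

Suppose instead that $b_1(\Sigma)>0$. The curvatures of the static states are the harmonic two-forms with quantized periods, and they form a non-zero lattice. Thus $0<\delta<\infty$, and (a) and (b) apply. The reason is that the classical magnetic flux is discrete while the electric flux is not. This mismatch is known, and it is removed in \cite{egsw} by discretizing the charges. What (a) adds is that no non-linear map can remove it.

\section{The non-abelian case}

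In this section we prove the following four statements. We call $G$ simple if $\g$ is simple, and in that case we normalize the long roots to have length one. For $SU(N)$ this means $\langle X,Y\rangle=-2\,{\rm tr}\,XY$.

\medskip\noindent
{\bf (A)} \emph{If $G$ is non-abelian, then $0<\delta<\infty$ on every $\Sigma$, so that} (a) \emph{and} (b) \emph{hold. Consequently S-duality is a canonical transformation on a non-empty open set of couplings if and only if $G$ is abelian and $b_1(\Sigma)=0$.}

\medskip\noindent
{\bf (B)} \emph{If two theories with simple groups are related by a canonical transformation, then $\g\cong\tilde\g$. If moreover one of the groups is simply connected, or $G\cong\tilde G$, or $\Sigma$ is an integral homology sphere, then $g=\tilde g$. Conversely, theories with the same $G$ and $g$ are canonically related for all $\theta,\tilde\theta$.}

\medskip\noindent
{\bf (C)} \emph{On the unit sphere $S^3$, $\delta=3\pi^2$ for every simple $G$, and exactly one static state has this energy $3\pi^2/g^2$.}

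\medskip\noindent
{\bf (D)} \emph{On $S^3$, with $G$ simple, let $\Phi$ be a canonical transformation of the theory to itself which has finite order and commutes with $SO(4)$. If $\Phi$ reduces for weak fields to $W\to e^{i\alpha}W$, in the sense of} (\ref{weak}) \emph{below, then $e^{i\alpha}=1$.}

\vspace*{0.5cm}

We begin with (A). We use three published results on connections on a fixed bundle over a closed three-manifold.
\begin{itemize}
\item[(i)] A sequence with $\|F\|$ bounded has a subsequence that converges weakly in $H^1$ after gauge transformations. For Yang-Mills connections the convergence can be taken smooth \cite{uhl}.
\item[(ii)] In an $H^1$ neighbourhood of a Yang-Mills connection $A_*$ one has
$\|d_A^*F_A\|_{H^{-1}}\geq c\,\big|\|F_A\|^2-\|F_{A_*}\|^2\big|^\gamma$
for some $c>0$ and $\gamma\in[\frac12,1)$ \cite{rade}.
\item[(iii)] The heat flow $\partial_tA=-d_A^*F_A$ exists for all $t\geq0$. It depends continuously on the initial value in $H^1$, and it converges in $H^1$ to a Yang-Mills connection, which is smooth up to gauge \cite{rade}.
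\end{itemize}

The inequality $\delta>0$ is the known energy gap (see \cite{feehan}), and we recall the argument. Suppose that $A_n$ are non-flat Yang-Mills connections with $\|F_{A_n}\|\to0$. The central part of the curvature determines the bundle up to torsion, so only finitely many bundles occur. By (i) a subsequence converges to a flat connection. By (ii) its members are eventually flat, a contradiction.

To prove $\delta<\infty$ we use a mountain pass argument of the kind introduced by Taubes and Manton \cite{tm}. A non-abelian $G$ receives a non-trivial homomorphism from $SU(2)$, which sends non-flat Yang-Mills connections to non-flat Yang-Mills connections. It is therefore enough to treat the trivial $SU(2)$ bundle. The functional
\begin{equation}
cs(A)=\frac{1}{8\pi^2}\int_\Sigma{\rm tr}\left(A\wedge dA+\tfrac23A\wedge A\wedge A\right)
\end{equation}
changes by an integer, the degree up to sign, under a gauge transformation. It is continuous under weak $H^1$ convergence, because $H^1$ embeds compactly in $L^3$. On flat connections it takes finitely many values modulo $\Z$, since it is constant on each component of the real algebraic set ${\rm Hom}(\pi_1\Sigma,SU(2))$. Choose $c_0\in(0,1)$ different from these values. Then
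\begin{equation}\label{barrier}
m=\inf\{\|F_A\|:cs(A)\in c_0+\Z\}>0 ,
\end{equation}
since otherwise (i) would produce a flat connection with $cs\in c_0+\Z$.

Join $A=0$ by a segment to a pure gauge with $cs=1$, and apply the heat flow to the segment. The end points do not move. If all Yang-Mills connections were flat, then by (iii) $\|F\|$ would decrease to zero at each point of the segment. By Dini's theorem it would do so uniformly. At some finite time we would have a continuous path from $cs=0$ to $cs=1$ along which $\|F\|<m$. This contradicts (\ref{barrier}). Together with section 2, this proves (A).

\vspace*{0.5cm}

We turn to (B). Fix a bundle $P$ with gauge group $\G$. Let $\C^*$ be the set of solutions $(A,E)$ of the constraint with stabilizer $Z_G$. We first show that every compact family in $\C^*$ can be contracted inside $\C^*$. For irreducible connections this is Singer's observation \cite{singer}. Here we must maintain the constraint, and $A$ by itself may be reducible.

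The condition that the stabilizer be $Z_G$ is open in the $C^0$ topology. To see this, let $x_n\to x$ uniformly, with $x_n$ fixed by some $u_n\notin Z_G$. Replacing $u_n$ by a power, we may assume that its value at a given point stays a fixed distance away from $Z_G$. Each $u_n$ is covariantly constant, so the sequence is bounded in $C^1$. A subsequence then converges to a non-central element of the stabilizer of $x$.

Given a compact family, let ${\cal B}$ be a convex $C^1$-bounded set of connections that contains the unit $C^1$ ball around each $A$ of the family. Choose $Y_1,Y_2$ that generate $\g$. Such pairs exist \cite{kuranishi} and form an open set. In coordinates $y^i$ and a trivialization around a point $y_0$, put
\begin{equation}
a=N\chi(y/\eta)\,y^1\,(Y_1\,dy^2+Y_2\,dy^3),
\end{equation}
where $\chi$ is a cutoff equal to one near the origin. We have $\|a\|_{C^0}\leq CN\eta$, and at $y_0$
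\begin{equation}
F_{A'+a}=F_{A'}+N\,dy^1\wedge(Y_1\,dy^2+Y_2\,dy^3).
\end{equation}
Fix $N$ so large that the components of this curvature generate $\g$ for all $A'\in{\cal B}$. Then $A'+a$ has stabilizer $Z_G$, whatever the value of $\eta$.

Now deform the family to
\begin{equation}\label{deform}
(A+sa+[\xi,E],\ E+d_A\xi),\qquad 0\leq s\leq1 .
\end{equation}
Writing $\nabla$ for the covariant derivative defined by $A$, the constraint for (\ref{deform}) is
\begin{equation}\label{xi}
d_A^*d_A\xi-[[\xi,E_i],E_i]=s[a_i,E_i+\nabla_i\xi]+[[\xi,E_i],\nabla_i\xi].
\end{equation}
The elliptic operator on the left has quadratic form $\|d_A\xi\|^2+\|[\xi,E]\|^2$, which is positive because the stabilizer is finite. Its inverse $L^4\to W^{2,4}\subset C^1$ is bounded uniformly over the family. For small $\eta$ the contraction principle gives a unique small solution of (\ref{xi}), with $\|\xi\|_{C^1}\leq CN\eta$ and $\xi=0$ at $s=0$. By elliptic regularity it is smooth and depends continuously on the parameters.

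For small $\eta$ the deformation is $C^0$ small, so it stays in $\C^*$. At $s=1$ the connection is $A'+a$ with $A'\in{\cal B}$, and is irreducible by itself. We can now scale the electric field to zero and then contract $A'$ linearly in ${\cal B}$. Thus $\C^*$ is weakly contractible.

By the slice theorem for the gauge action \cite{dr}, $\C^*$ is a principal $\G/Z_G$ bundle over the corresponding component $\M_P^*$ of the regular part. Since $Z_G$ is finite,
\begin{equation}\label{pi}
\pi_{k+1}(\M_P^*)\cong\pi_k(\G),\qquad k\geq2 .
\end{equation}
A canonical transformation maps each $\M_P^*$ homeomorphically onto some $\tilde\M^*_{\tilde P}$, so it preserves these groups. For any bundle one has \cite{fo}
\begin{equation}
\dim\pi_k(\G)\otimes\Q=\sum_{j=0}^3b_j(\Sigma)\,\dim\pi_{k+j}(G)\otimes\Q .
\end{equation}
As $b_0=1$, descending induction on $k$ recovers the rational homotopy of $G$, that is, the exponents of $\g$. The exponents distinguish all compact simple Lie algebras except the dual pairs $B_n$, $C_n$ with $n\geq3$. We separate these by the torsion in $\pi_2(\G)$.

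For $B_n$, $n\geq3$, we have $\pi_2G=\pi_4G=\pi_5G=0$ and $\pi_3G=\Z$ \cite{bott}. Take a cell decomposition of $\Sigma$ with one vertex and $r$ edges. Restriction of gauge transformations from the $j$-skeleton to the $(j-1)$-skeleton is a fibration, whose fibre is a product of loop spaces $\Omega^jG$. For $j=2,3$ the fibre has $\pi_2=0$. On the one-skeleton the bundle is trivial. Hence, for every $P$, the group $\pi_2(\G)$ injects into $\pi_2(G\times(\Omega G)^r)=\Z^r$ and has no torsion.

For $C_n$ we have $\pi_5G=\Z_2$ \cite{bott}. On the trivial bundle $\pi_2(\G)=[S^2\wedge\Sigma_+,G]$, where $\Sigma_+$ is $\Sigma$ with a base point added. The manifold $\Sigma$ embeds in $\R^5$ \cite{hirsch}, and its normal plane bundle is trivial because the Euler class vanishes. The Pontryagin-Thom map, followed by the collapse onto the top cell, gives a composition
\begin{equation}
S^5\longrightarrow S^2\wedge\Sigma_+\longrightarrow S^5
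\end{equation}
of degree $\pm1$. Therefore $\pi_5G=\Z_2$ injects into $\pi_2(\G)$. This component has no counterpart in the $B_n$ theory, and we conclude that $\g\cong\tilde\g$ in all cases.

If one of the groups is simply connected, or if $\Sigma$ is an integral homology sphere, one of the phase spaces is connected. Then so is the other, and both contain only the trivial bundle. On that bundle $\delta$ depends only on the Lie algebra, so $\delta=\tilde\delta$. The same equality is obvious if $G\cong\tilde G$. By (\ref{gap}) and (A) we get $g=\tilde g$. For the converse, (\ref{ham}) shows that the identity map in the variables $(A,E)$ is canonical. This proves (B).

\vspace*{0.5cm}

Let now $\Sigma$ be the unit sphere. Here $\M$ depends only on $\g$, and we take $G$ simply connected. Let $e^a$ be an oriented left invariant orthonormal coframe, with $de^1=-2e^2\wedge e^3$ and cyclically. Let $T_a$ be an orthonormal basis of the $\su(2)$ of a long root, with $[T_a,T_b]=\epsilon_{abc}T_c$. We shall use the well known rotation invariant fields \cite{dff}
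\begin{equation}\label{plane}
A=(1+q)\,T_ae^a,\qquad E=p\,T_ae^a,\qquad B=(q^2-1)\,T_ae^a .
\end{equation}
They satisfy the constraint. Since $*d_A(T_ae^a)=2q\,T_ae^a$, they evolve in a double well:
\begin{equation}\label{well}
\dot q=p,\qquad\dot p=-2q(q^2-1),\qquad H=\frac{3\pi^2}{g^2}\,h,\qquad h=p^2+(q^2-1)^2 .
\end{equation}
The points $(q,p)=(\pm1,0)$ both represent the vacuum. The point $(0,0)$ is the sphaleron, which is the Levi-Civita connection of $S^3$ embedded in $G$. To prove (C) we show that every other non-flat static state has larger energy. The corresponding pointwise bound is due to Bourguignon and Lawson \cite{bl}. For the $L^2$ bound we adapt the four dimensional method of \cite{gks}.

Conjugating $X$ into a Cartan subalgebra shows that $|[X,Y]|\leq|X||Y|$, and hence
\begin{equation}\label{alg}
|\langle X,[Y,Z]\rangle|\leq|X||Y||Z| .
\end{equation}
For non-zero vectors, equality requires $X$ to be parallel to a long root, $Y$ to lie in its root plane, and $Z$ to be parallel to $[X,Y]$.

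For a Yang-Mills connection, $\nabla_iB_j$ is symmetric by the field equation and traceless by the Bianchi identity. Commuting derivatives gives $\nabla^2B_j=2B_j+[F_{ij},B_i]$, so that
\begin{equation}\label{boch}
\begin{split}
\tfrac12\nabla^2|B|^2&=|\nabla B|^2+2|B|^2+6\langle B_1,[B_2,B_3]\rangle\\
&\geq|\nabla B|^2+2|B|^2-\tfrac{2}{\sqrt3}|B|^3 .
\end{split}
\end{equation}
Put $w=(|B|^2+\epsilon^2)^{1/2}$ and choose the first axis along $\nabla w$. Tracelessness gives $|\nabla_2B_2|^2+|\nabla_3B_3|^2\geq\frac12|\nabla_1B_1|^2$. Using also the symmetry,
\begin{equation}
|\nabla w|^2\leq\sum_j|\nabla_1B_j|^2\leq\tfrac23|\nabla B|^2 .
\end{equation}
With $f=\sqrt w$ we have $w\nabla^2w-\frac12|\nabla w|^2=2f^3\nabla^2f$, and (\ref{boch}) becomes
\begin{equation}\label{feq}
f\,\nabla^2f\geq\frac1w\left(|B|^2-\frac{|B|^3}{\sqrt3}\right).
\end{equation}
Let $d\mu$ be the volume form normalized to total mass one, and define
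\begin{equation}
m_1=\int|B|\,d\mu,\qquad m_2=\Big(\int|B|^2d\mu\Big)^{1/2},\qquad D=\frac{m_2^2}{\sqrt3}-m_1 .
\end{equation}
Integrating (\ref{feq}) gives $\limsup_{\epsilon\to0}\int|\nabla f|^2d\mu\leq D$, and in particular $D\geq0$. The sharp Sobolev inequality on $S^3$ \cite{beckner},
\begin{equation}
\Big(\int f^4d\mu\Big)^{1/2}\leq\int f^2d\mu+\frac23\int|\nabla f|^2d\mu ,
\end{equation}
then yields
\begin{equation}
m_2\leq m_1+\frac23D=\frac{m_2^2}{\sqrt3}-\frac D3 .
\end{equation}
If $B\neq0$ this forces $m_2\geq\sqrt3$, that is, $\frac12\|B\|^2\geq3\pi^2$.

In the case of equality $D=0$, so $m_1=m_2$ and $|B|=\sqrt3$ everywhere. Then (\ref{boch}) gives $\nabla B=0$ and $\langle B_1,[B_2,B_3]\rangle=-1$. By the equality case of (\ref{alg}), the $-B_a$ form a basis like the $T_a$. Thus $-B$ identifies $TS^3$, with its Levi-Civita connection, with a parallel bundle of long root subalgebras which contains the curvature. By the Ambrose-Singer theorem the connection reduces to this bundle. All long root subalgebras are conjugate, so the state is the sphaleron. This proves (C).

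\vspace*{0.5cm}

It remains to prove (D). This is the statement relevant at a self-dual coupling, where S-duality would be a symmetry of order four and (a) gives no information. Extend $\langle\,,\rangle$ bilinearly to complex fields, and consider the gauge invariant quantities
\begin{equation}
I_1=\int\langle W_i,W_i\rangle,\quad
I_2=\int\langle W_i,(*d_AW)_i\rangle,\quad
I_3=\int\langle W_1,[W_2,W_3]\rangle .
\end{equation}
Let $\Pl$ be the set of states (\ref{plane}) other than the vacuum. On $\Pl$, with $z=p+i(q^2-1)\neq0$,
\begin{equation}\label{inv}
I_1=6\pi^2z^2,\qquad I_2=2qI_1,\qquad I_3=2\pi^2z^3 .
\end{equation}
These determine $q$ and $p$ continuously, so $\Pl$ is an embedded plane with two punctures. By saying that $\Phi$ reduces to $W\to e^{i\alpha}W$ for weak fields we require only that
\begin{equation}\label{weak}
\frac{I_1(\Phi x)}{I_1(x)}\to e^{2i\alpha},\qquad
\frac{I_2(\Phi x)}{I_2(x)}\to e^{2i\alpha},\qquad
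\frac{I_3(\Phi x)}{I_3(x)}\to e^{3i\alpha}
\end{equation}
as $x$ approaches the vacuum within $\Pl$.

We first show that $\Phi(\Pl)=\Pl$. All fields in $\Pl$ have the same stabilizer, namely the constant transformations in the centralizer $K$ of the long root $SU(2)$. So $\Pl$ lies in one stratum ${\cal S}$. By (C), $\Phi$ fixes the sphaleron and therefore preserves ${\cal S}$. It is then enough to show that every rotation invariant state of ${\cal S}$ belongs to $\Pl$.

Represent such a state by fields $x$ with stabilizer $K$. They take values in the subalgebra $\g^K$ fixed by $K$. Under $SU(2)$, $\g$ splits into $\su(2)$, the Lie algebra of $K$, and doublets. The doublets are odd under $-1\in SU(2)$, which belongs to $K$. Hence $\g^K=\su(2)\oplus\ab$ with $\ab$ abelian.

For each rotation $r$ we have $r^*x=u\cdot x$, and $u$ normalizes $K$ because $r^*x$ also has stabilizer $K$. It follows that $u=nv$, where $n$ is a constant in the normalizer of $K$ and $v$ takes values in $\exp\g^K$. On $\ab$, $v$ acts trivially and $n$ acts through a compact group of automorphisms of a torus, which is finite. As $SO(4)$ is connected, the $\ab$ components of $E$ and $B$ are invariant one-forms on $S^3$, and so they vanish. After a gauge transformation $x$ takes values in $\su(2)$.

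Viewed as an $SO(3)$ field, $x$ has trivial stabilizer, since $K\cap SU(2)=\{\pm1\}$. Every rotation therefore has a unique lift to the $SO(3)$ bundle that preserves $x$, and the bundle is homogeneous. As in \cite{wang}, it is determined by an isotropy homomorphism $SO(3)\to SO(3)$. If this is trivial, there are no non-zero invariant one-forms and $E=B=0$, which is impossible in ${\cal S}$. Otherwise it is an isomorphism and we have the frame bundle, where the invariant one-forms are the multiples of $T_ae^a$. Both $E$ and the difference between $A$ and the Levi-Civita connection are such forms, so $x\in\Pl$.

The region $0<h<1$ of $\Pl$ consists of two punctured wells, $q>0$ and $q<0$. By (\ref{inv}) and (\ref{weak}), $\Phi$ preserves the sign of $q=I_2/2I_1$ near the vacuum, so it preserves each well. In the well $q>0$ each level of $h$ is a single periodic orbit, of period $\ell(h)$. Since $\Phi$ commutes with the evolution, it acts on this orbit as $\varphi_{\sigma\ell(h)}$, where $\sigma(h)\in\R/\Z$ is continuous. Since $\Phi$ has finite order, $\sigma$ is constant. We take $|\sigma|\leq\frac12$.

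Suppose that $\sigma\neq0$. Let $x_h$ be the outer turning point, with $q^2=1+\sqrt h$ and $p=0$. Along its orbit $q$ is even in time and decreasing on $[0,\ell/2]$. As $h\to1$ the period diverges, and $x_h$ tends to the point $x_1$ whose orbit is $q=\sqrt2\,{\rm sech}(\sqrt2\,t)$. For every fixed $t>0$ we therefore have
\begin{equation}
0\leq q(\Phi x_1)=\lim_{h\to1}q(\varphi_{\sigma\ell(h)}x_h)
\leq\lim_{h\to1}q(\varphi_tx_h)=\sqrt2\,{\rm sech}(\sqrt2\,t).
\end{equation}
So $\Phi x_1$ has $q=0$ and $h=1$, and is the sphaleron. This is impossible, because $x_1$ is not static. Hence $\sigma=0$ and $\Phi$ is the identity on the well. Now (\ref{weak}) gives $e^{2i\alpha}=e^{3i\alpha}=1$, and (D) follows. A covariant $U(1)$ group of duality rotations is excluded as well, since it contains elements of finite order.

\section{Generalization to supersymmetric gauge theories}

A canonical transformation of a theory with fermions induces one of its bosonic sector when the Grassmann variables are set to zero. It is therefore enough to find the obstructions in that sector. We add adjoint scalars $\phi_I$ with velocities $\pi_I$, two for $N=2$ and six for $N=4$. With the conformal coupling to the scalar curvature $R$ of $\Sigma$,
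\begin{equation}\label{susy}
\begin{split}
2g^2H={}&\|E\|^2+\|B\|^2+\sum_I\Big(\|\pi_I\|^2+\|d_A\phi_I\|^2+\int\frac R6|\phi_I|^2\Big)\\
&+\sum_{I<J}\|[\phi_I,\phi_J]\|^2 .
\end{split}
\end{equation}
We assume $R\geq0$, which includes the flat torus and the round sphere.

Write ${\bf A}=(A,\phi)$, ${\bf E}=(E,\pi)$ and ${\bf D}\xi=(d_A\xi,[\phi_I,\xi])$. The constraint is ${\bf D}^*{\bf E}=0$. The operator ${\bf D}$ is a derivation and ${\bf D}^*{\bf D}$ is elliptic, so (\ref{orth}) holds with ${\bf D}$ in place of $d_A$. A static state therefore has ${\bf E}=0$ and is a critical point of the potential. Varying the overall scale of $\phi$ gives
\begin{equation}
\sum_I\Big(\|d_A\phi_I\|^2+\int\frac R6|\phi_I|^2\Big)+2\sum_{I<J}\|[\phi_I,\phi_J]\|^2=0 .
\end{equation}
Each term must vanish, so the scalars carry neither energy nor current, and $A$ is a Yang-Mills connection. Conversely, any Yang-Mills connection with $\phi=0$ is static. Thus $\delta$ is the same as in the pure theory, and (a) and (b) hold in the same cases. For abelian $G$ and $b_1(\Sigma)=0$, the map (\ref{rot}) is completed by rescaling the free matter fields by $\tilde g/g$. This extends (A).

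The proof of (B) applies with ${\bf A},{\bf E},{\bf D}$ in (\ref{deform}) and (\ref{xi}). In the last step of the contraction one scales ${\bf E}$, and then $\phi$, to zero. Statement (C) holds because $R>0$ forces $\phi=0$ in a static state.

For $N=4$, (D) holds if $\Phi$ also commutes with the R-symmetry $SO(6)$. Consider a state of ${\cal S}$ fixed by $SO(4)\times SO(6)$. By the connectedness argument of section 3, the $\ab$ components of $\phi_I$ and $\pi_I$ are invariant vectors of $SO(6)$, so they vanish. The Gram matrices of their $\su(2)$ components are multiples of the $6\times6$ identity and have rank at most three, so these components vanish too. The state thus lies in $\Pl$, and the rest of the proof is unchanged.

\section{Conclusions}

On a closed space, the description of S-duality as a canonical transformation given in \cite{lozano} holds for abelian groups with $b_1(\Sigma)=0$, and there is no such description in any other case. The obstruction is a static state of positive energy, which is a magnetic flux for abelian groups and a sphaleron for non-abelian ones. It applies to every bijection compatible with the dynamics. In particular, the non-local variables of \cite{cft,ms} cannot give an equivalence between classical Yang-Mills theories with inverted couplings on a closed space, except possibly on the semicircle (\ref{circle}). For simple, simply connected groups the classification is complete: the Hamiltonian system determines $G$ and $g$, and does not depend on $\theta$.

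None of this contradicts the Montonen-Olive conjecture. Maxwell theory on the three-torus already has an exact quantum duality with no classical equivalence behind it. Our results show that, if the conjecture holds, the same is true of the non-abelian $N=4$ theory, even on the sphere.

Two questions are left open. The method says nothing about $\R^3$, where pure Yang-Mills theory has no static solutions of finite positive energy. At the self-dual coupling, statement (b) holds on every closed space, but the stronger statement (D) has been proved only on the round sphere and for covariant transformations of finite order.

\end{document}
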